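\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}
\title{Stable two-dimensional patterns in Langmuir-Blodgett transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the driven Cahn-Hilliard model for Langmuir-Blodgett transfer has stable two-dimensional steady states. For a long bath and a small plate velocity $v$ we construct periodic arrays of stripes perpendicular to the meniscus. They are exponentially stable, whatever the number of stripes, if their spacing is at least a large multiple of $\log(1/v)$, and unstable if it is at most a small multiple. The number of coexisting stable states therefore grows at least linearly with the width of the plate. No spectral hypothesis or numerical input is used.
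\end{abstract}
\end{frontmatter}

\section{Introduction}

A plate that is pulled out of a bath carries material with it, and in many systems this deposit is structured \cite{Thiele}. In Langmuir-Blodgett (LB) transfer the deposit is a surfactant monolayer in which liquid-expanded (LE) and liquid-condensed (LC) domains can alternate. The process is described by a driven Cahn-Hilliard equation \cite{KGFT}, whose one-dimensional (1d) bifurcation structure has been computed in detail \cite{KT}. Time simulations in two dimensions (2d) also show stripes perpendicular to the meniscus \cite{KGFT,WG}.

Ly, Mitas, Thiele and Gurevich \cite{LMTG} followed branches of 2d steady states numerically, for this model and for a meniscus driven by surface acoustic waves. In the LB case they found many states with fingers and spots, but no stable finger state. They posed the problem of finding conditions under which these or related structures are stable.

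The rigorous results on the LB model that we know are 1d. They concern well-posedness and the global attractor \cite{BDM}, and convergence to steady states at small velocity \cite{MRW}. The latter work leaves the 2d problem open. For Cahn-Hilliard models with directional quenching, Monteiro and Scheel \cite{MS} construct perpendicular stripes at small speed. Theirs is an existence result that uses an odd symmetry which the LB model lacks. Goh and Hosek \cite{GH} obtain oblique and checkerboard patterns by a Hopf bifurcation, under spectral assumptions.

Here we answer the question of \cite{LMTG} for LB transfer from a long bath. We construct a family of 2d steady states, prove their nonlinear stability on plates of arbitrary width, and determine the smallest stable spacing in the family up to a constant factor. To our knowledge these are the first 2d states of the model that are proved to be stable.

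The stabilising mechanism is known from the formal theory of lamellar eutectic growth \cite{JH,Langer,DL}: the two phases remove material at different rates, and diffusion upstream couples their boundaries. We also borrow the construction of a 2d front between two 1d minimisers \cite{ABG}, the use of front positions as coordinates \cite{CP}, the representation of a long-range kernel by exponential ones \cite{GLL}, and the use of the translation mode to prove instability \cite{Matano}.

Section~\ref{sec:model} specifies the model and the parameter regime. Section~\ref{sec:steady} treats 1d and then 2d steady states, and states the main result, Theorem~\ref{thm}. Section~\ref{sec:stab} analyses stability, and Section~\ref{sec:concl} discusses the scope of the result.

\section{Model equations and analytical treatment}\label{sec:model}

\subsection{Langmuir-Blodgett transfer}

We place the meniscus at $x=0$. The domain is $(-x_s,\ell)\times(0,L_y)$, where $x_s$ is the length of the bath, $\ell$ that of the plate section, and $L_x=x_s+\ell$. The concentration $c$ and chemical potential $w$ obey
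\begin{equation}\label{model}
c_t=\Delta w-vc_x,\qquad w=-\Delta c+f'(c)+m(x),\qquad
f(c)=\frac{c^4}{4}-\frac{c^2}{2},\qquad m(x)=\frac{\mu}{1+e^{2x/l_s}} .
\end{equation}
For $v>0$ the plate carries material away from the bath. The field $m$ is the $\tanh$ profile of \cite{LMTG} plus the constant $\mu$. The boundary conditions are
\begin{equation}\label{bc}
c=c_0,\ c_{xx}=0\quad(x=-x_s),\qquad c_x=0,\ w_x=\beta\quad(x=\ell),\qquad c_y=w_y=0\quad(y=0,L_y).
\end{equation}
Thus $w=f'(c_0)+m(-x_s)$ at the inflow. The choice $\beta=m'(\ell)$ is the condition $c_{xxx}=0$ of \cite{LMTG}, and $\beta=0$ is the outflow condition of \cite{BDM,MRW}. For the values $\mu=1$, $l_s=2$, $\ell=50$ of \cite{LMTG} they differ by about $e^{-50}$.

Let $A=-\Delta$ with the homogeneous conditions
\begin{equation}\label{hbc}
u=0\quad(x=-x_s),\qquad u_x=0\quad(x=\ell),
\end{equation}
and the lateral conditions at hand. A perturbation $u$ of a steady state $c$ satisfies $u_t=-A^2u-A[f'(c+u)-f'(c)]-vu_x$. This is a semilinear parabolic equation in $D(A)\subset H^2$. Its linearisation has compact resolvent, and the eigenvalue problem is
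\begin{equation}\label{evp}
\lambda u=-ALu-vu_x,\qquad L=-\Delta+f''(c).
\end{equation}
If all eigenvalues have negative real part, $c$ is exponentially asymptotically stable in $H^2$. If one has positive real part, $c$ is unstable \cite[Theorems 5.1.1 and 5.1.3]{Henry}.

\subsection{Parameter regime}

Fix any $\mu>0$ and $l_0>0$, and let $l_s\le l_0$. Put $h_1=\min(\mu/2,\,0.09)$ and let $b>1$ solve $b^3-b=\mu$. We fix a plate length
\begin{equation}\label{ell}
\ell>x_1+2+\frac{b^2+b^4/2}{0.95\,h_1},\qquad x_1=\frac{l_0}{2}\log\frac{2\mu}{h_1}.
\end{equation}
For $\mu=1$ and $l_0=2$ this holds for all $\ell\ge44$. We then take $v$ small with the P\'eclet number $vL_x$ of order one. To obtain constants that do not depend on $l_s$, we include the step $l_s=0$ in Sections~\ref{sec:1d} and~\ref{sec:front}. In that case $|m'|$ is a point mass.

\section{Results for steady states}\label{sec:steady}

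\subsection{One-dimensional deposits}\label{sec:1d}

At small $v$ the chemical potential near the plate is almost constant. For $h\in[0,h_1]$ we therefore consider
\begin{equation}\label{ode}
-c''+f'(c)+m=h\quad(x<\ell),\qquad c'(\ell)=0,\qquad c(-\infty)=c_b,
\end{equation}
where $c_b\in[-b,-1)$ solves $f'(c_b)=h-\mu$. The constants $c_b$ and $-0.95$ are a sub- and a supersolution, and $f''>0$ between them. So there is exactly one solution $c_-$ in this range. It approaches $c_b$ exponentially and depends continuously on $h$ and $l_s$. For $u\in H^1(-\infty,\ell)$, the energy of $c_-+u$ relative to $c_-$ is
\begin{equation}\label{energy}
E_h(u)=\int_{-\infty}^{\ell}\Big[\tfrac12u'^2+T(c_-,u)\Big]dx,\qquad
T(c,u)=f(c+u)-f(c)-f'(c)u=\tfrac14u^2\big[(u+2c)^2+2(c^2-1)\big].
\end{equation}
We call $h$ a Maxwell value if $\min E_h=0$ and the minimum is also attained at some $u\neq0$.

\begin{lemma}\label{lem:1d}
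A Maxwell value exists. At any Maxwell value there is exactly one nonzero minimiser $\delta$, and $\delta>0$. With $c_+=c_-+\delta$ and $a_\pm=c_\pm(\ell)$ we have $a_-\le-0.95$ and $a_+>1$. The operators $L_\pm=-\partial_x^2+f''(c_\pm)$, with a Neumann condition at $\ell$, are strictly positive.
\end{lemma}

\begin{proof}
\emph{Existence.} There are $R$ and $C$ such that $T(c_-,u)\ge u^2/C$ if $x\le-R$ or $u\le1$. Hence $E_h$ is coercive and attains its minimum, and any $u\ne0$ with $E_h(u)\le0$ exceeds $1$ somewhere in $[-R,\ell]$. For $h=0$ the constant $-1$ is a supersolution, so $c_-\le-1$ and $E_0(u)>0$ for $u\neq0$.

For $h=h_1$ take the profile that equals $c_-$ for $x\le x_1$ and $-c_-$ for $x\ge x_1+2$. In between, take the maximum of $c_-$ and the affine interpolant. Since $m\le h_1/2$ for $x\ge x_1$, its energy is at most $b^2+b^4/2-0.95h_1(\ell-x_1-2)<0$.

Let $h$ be the infimum of the values with negative minimum. Then $\min E_h=0$ by continuity in $h$. A weak limit of minimisers with negative energy is a nonzero minimiser of $E_h$.

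\emph{Order and monotonicity.} The pointwise maximum and minimum of two minimisers are minimisers, and hence give solutions of \eqref{ode}. So distinct minimisers are strictly ordered, and a nonzero one is positive. A minimising profile $c$ satisfies $(-\partial_x^2+f''(c))c'=|m'|$, and the Neumann operator on the left is nonnegative. Testing with the negative part of $c'$ shows that this part lies in its kernel. It also vanishes at $\ell$, so it is zero. Thus $c'\ge0$.

\emph{Every nonzero minimiser has $a_+>1$.} Let $\sigma=c_++c_-$. From $E_h(\delta)=E_h'(\delta)\delta=0$ we obtain
\begin{equation}\label{maxwell}
\int\delta^3\sigma\,dx=0 .
\end{equation}
So the nondecreasing function $\sigma$ changes sign at some $x_0<\ell$. Suppose that $a_+\le1$. Multiplying \eqref{ode} by $c_+'$ and integrating up to $\ell$ gives
\[
c_+'^2\le2h(1-c_+)+\tfrac12(1-c_+^2)^2 .
\]
Hence $c_+'\le1$ where $|c_+|\le1$. Also $c_+'(x_0)<0.12$, because $c_+(x_0)\ge0.95$. The first bound yields
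\[
\int_{-\infty}^{x_0}\delta^3|\sigma|\,dx\ge\int_{-0.95}^{0.95}(c+0.95)^3(0.95-c)\,dc=\frac{1.9^5}{20}>1.2 .
\]
On $(x_0,\ell)$ we have $0.95\le-c_-\le c_+\le1$. There $\delta\le2$ and $\delta''=f'(c_+)-f'(c_-)\le-(1+c_-)\le-\sigma$. Therefore $\int_{x_0}^\ell\delta^3\sigma\le8\delta'(x_0)\le8c_+'(x_0)<0.96$, which contradicts \eqref{maxwell}.

\emph{Uniqueness and positivity.} If there are minimising profiles $c_-<c_+<c_2$, put $\psi=c_2-c_+$. If $L_+$ has a kernel, let $\psi>0$ span it and put $c_2=c_+$. In both cases
\[
(\delta\psi'-\delta'\psi)'=\delta\psi\,(c_2-c_-)(c_-+c_++c_2).
\]
The last factor is nondecreasing, and the Wronskian vanishes at $-\infty$ and at $\ell$. So the Wronskian is nonpositive, and $\psi/\psi(\ell)\ge\delta/\delta(\ell)$.

Next multiply \eqref{ode} by $c'$, integrate, and subtract the results for two profiles. In the kernel case, use also $L_+c_+'=|m'|$ tested with $\psi$. In terms of divided differences this gives
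\[
f[a_-,a_+]+\int|m'|\frac{\delta}{\delta(\ell)}=h-m(\ell)=f[a_+,c_2(\ell)]+\int|m'|\frac{\psi}{\psi(\ell)} .
\]
Hence $f[a_+,c_2(\ell)]\le f[a_-,a_+]$. But $a_+>1$ implies $T(a_+,u)>0$ for $u\ne0$, so $f[a_-,a_+]<f'(a_+)\le f[a_+,c_2(\ell)]$. Both cases are therefore impossible. Since $L_+\ge0$ and its essential spectrum starts at $f''(c_b)>0$, it is strictly positive. For $L_-$ we use $f''(c_-)>1$.
\end{proof}

From now on $h$ is a Maxwell value, and
\[
M=\int_{-\infty}^\ell\delta\,dx>0,\qquad \delta_\ell=a_+-a_->0 .
\]

\subsection{The lateral front}\label{sec:front}

\begin{lemma}\label{lem:front}
The equation $-\Delta U+f'(U)+m=h$ on $\{x<\ell\}$, with $U_x=0$ at $x=\ell$, has a solution with $U_y>0$ and $U\to c_\pm$ as $y\to\pm\infty$. For some $\gamma_1>0$,
\[
|U_y|+|\nabla U_y|\le Ce^{-\gamma_1(|x|+|y|)} .
\]
The Neumann operator $L_U=-\Delta+f''(U)$ is nonnegative and has $0$ as a simple isolated eigenvalue. Every bounded solution of $L_U\psi=0$ is a multiple of $U_y$. The constants and spectral gaps are uniform for $l_s\in[0,l_0]$.
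\end{lemma}

\begin{proof}
Minimise the action $\int_{\mathbb R}[\frac12\|U_y\|_{L^2_x}^2+E_h(U-c_-)]\,dy$ among functions equal to $c_\pm$ for $\pm y\ge R$. By truncation there is a minimiser with $c_-\le U_R\le c_+$. Let $V=U_R(\cdot,\cdot+\tau)$ with $0<\tau<2R$. Then $\min(U_R,V)$ and $\max(U_R,V)$ are admissible for the original and the shifted problem, and their total action equals that of $U_R$ and $V$. So $\min(U_R,V)$ is a minimiser. It agrees with $U_R$ for $y>R-\tau$, and hence everywhere by the strong maximum principle. Thus $U_R$ is nondecreasing in $y$.

Translate so that $U_R(\ell,0)=(a_-+a_+)/2$, and let $R\to\infty$. Elliptic estimates give a monotone, locally uniform limit $U$ whose action is at most the limit of the minimal actions. Its limits at $y=\pm\infty$ minimise $E_h$, so they are $c_\pm$ by Lemma~\ref{lem:1d}. Any compactly supported variation of $U$ can be cut off at large $|y|$ at arbitrarily small cost. Hence $U$ minimises under such variations and solves the equation. The maximum principle gives $U_y>0$.

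The essential spectrum of $L_U$ is bounded below by the smaller of the two numbers $\inf\operatorname{spec}L_\pm>0$. So $U_y\in L^2$ is its simple ground state. By Agmon's estimate for energies below the essential spectrum \cite{Agmon}, all bounded solutions of $L_U\psi=0$ decay exponentially.

Finally, take a sequence of values $l_s\in[0,l_0]$. Along a subsequence $l_s$ and $h$ converge, and $\delta$ converges to a nonzero minimiser, as in the proof of Lemma~\ref{lem:1d}. The fronts converge to a monotone front of finite action between the limiting $c_\pm$. Monotonicity makes the convergence of the profiles and fronts uniform. The spectral arguments apply to the limit, which gives uniform constants.
\end{proof}

We translate $U$ by a bounded amount so that
\begin{equation}\label{gibbs}
\int_{-\infty}^0\big(U(\ell,y)-a_-\big)\,dy=\int_0^\infty\big(a_+-U(\ell,y)\big)\,dy .
\end{equation}

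\subsection{Two-dimensional stripe states}

Let $\varphi$ be the fraction of the outflow boundary covered by the LC phase, and let $a=(1-\varphi)a_-+\varphi a_+$ be the mean deposited concentration. For a fixed $\eta>0$ we assume
\begin{equation}\label{range}
c_b+\eta\le c_0\le-\frac1{\sqrt3}-\eta,\qquad \eta\le\varphi\le1-\eta,\qquad a\ge c_0+\eta,\qquad
vL_x=\int_{c_b}^{c_0}\frac{f''(c)}{a-c}\,dc .
\end{equation}
The last relation determines the coverage from the P\'eclet number. It says that the bath profile $B$, defined by
\begin{equation}\label{bath}
f''(B)B'=v(B-a),\qquad B(-x_s)=c_0,
\end{equation}
reaches $B(\ell)=c_b$. Note that $f''(B)$ is bounded away from zero.

\begin{theorem}\label{thm}
Fix $\mu,l_0,\ell$ as in \eqref{ell}, and $\eta>0$. There are positive constants $\gamma,C,K,d_0$ such that the following holds whenever \eqref{range} is satisfied and
\[
0<l_s\le l_0,\qquad|\beta|\le v^2,\qquad d_0\le d\le v^{-1/16}.
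\]
\begin{enumerate}
\item[(a)] There is a steady state $c$ that is even and $2d$-periodic in $y$, with
\[
\big|c(x,y)-U(x,\varphi d-|y|)-B(x)+c_b\big|\le C(vd^2+e^{-\gamma d})\qquad(|y|\le d).
\]
For every integer $n\ge1$ it solves \eqref{model}, \eqref{bc} with $L_y=nd$, and there it has $n$ lateral fronts.
\item[(b)] If $d\ge K\log(1/v)$, this state is exponentially asymptotically stable for every $n\ge1$.
\item[(c)] If $d\le K^{-1}\log(1/v)$, it is unstable for every $n\ge2$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Take $\mu=1$, $c_0=-0.9$ and $\ell=50$, as in \cite{LMTG}, and fix $P\ge0.62$. For all sufficiently small $v$, $L_x=P/v$ and every $L_y\ge K\log(1/v)$, the model has at least
\[
\frac{L_y}{3K\log(1/v)}
\]
exponentially stable 2d steady states. This holds for the outflow condition $w_x=0$ if $l_s\le2$, and for $c_{xxx}=0$ if $l_s\le25/\log(1/v)$.
\end{corollary}

\begin{proof}
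The integral in \eqref{range} decreases in $a$, diverges as $a\downarrow-0.9$, and is at most $1.171/(a+0.9)$. So it equals $P$ at some $a\in(-0.9,0.99)\subset(a_-,a_+)$, and \eqref{range} holds with $\eta$ depending only on $P$. The second bound on $l_s$ gives $|m'(\ell)|\le(2/l_s)e^{-100/l_s}\le v^2$. Let $Y=L_y/(K\log(1/v))\ge1$. Part (b) applies with $d=L_y/n$ for every integer $n\in[Y/2,Y]$, and there are at least $Y/3$ such integers.
\end{proof}

\subsection{Linear estimates}

In what follows, $\lesssim$ and $O(\cdot)$ involve constants depending only on $\mu,l_0,\ell,\eta$. The symbol $o(1)$ refers to $d\to\infty$, which forces $v\to0$. In arguments by contradiction we pass to subsequences on which all bounded data converge, as in Lemma~\ref{lem:front}.

Put $p=2d$. The cell is $(-x_s,\ell)\times(-d,d)$, and $\|\cdot\|$ is the supremum norm on it. The two fronts in the cell have positions $\xi_1=-\varphi d$, $\xi_2=\varphi d$ and orientations $s=(s_1,s_2)=(1,-1)$. We also write $\one=(1,1)$.

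Let $Z=\chi U_y$. Here the cut-off $\chi$ is a product of functions of $x$ and of $y$, equals $1$ for $x\ge-d/2$, $|y|\le\eta d/4$, and is supported in $x\ge-d$, $|y|\le\eta d/2$. Put $Z_j=Z(x,s_j(y-\xi_j))$. With the same cut-offs, modify $U$ to a function $\tilde U$ that equals $c_b$ for $x\le-d$ and has $\tilde U_y=0$ for $|y|\ge\eta d/2$. Modify $B$ near $\ell$, by $O(v)$ in $C^2$, to a function $\tilde B$ with $\tilde B(\ell)=c_b$ and $\tilde B'(\ell)=0$. The approximate state is
\[
c^0=\tilde U(x,\varphi d-|y|)+\tilde B(x)-c_b .
\]
Choose $\gamma$ so small that all errors caused by $\chi$ are $O(e^{-2\gamma d})$, including the powers of $d$ that multiply them. Set $\vartheta=vd^2+e^{-\gamma d}$. In this subsection $c$ is any even $p$-periodic function with $\|c-c^0\|\lesssim\vartheta$, and $L=-\Delta+f''(c)$. Since $|B-c_b|\lesssim v(\ell-x)$,
\begin{equation}\label{LZ}
\|LZ_j\|+\|LZ_j\|_{L^1}\lesssim\vartheta .
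\end{equation}

We consider Bloch functions $u(x,y+p)=e^{i\kappa}u(x,y)$, where either $\kappa\in[-\pi,\pi]$, or $\kappa$ is complex with $|\kappa|\le1$. With $k=\kappa/p$ and $e_j=e^{ik\xi_j}$ we use two decompositions on the cell:
\[
u=\sum_{j=1}^2\alpha_je_jZ_j+\tilde u,\quad\int\tilde uZ_j=0;
\qquad\qquad
u=\bar u(x)e^{iky}+u^\perp,\quad\bar u=\frac1p\int_{-d}^due^{-iky}dy .
\]
The vector $\alpha$ records the front displacements. We call $\bar u$ the lowest mode.

\begin{lemma}\label{lem:coerc}
If $u$ satisfies \eqref{hbc}, then $\|\tilde u\|+\|\nabla\tilde u\|\lesssim\|L\tilde u\|$. For real $\kappa$,
\begin{equation}\label{coerc}
\langle Lu,u\rangle\ge C^{-1}\|\tilde u\|_{H^1}^2-C\vartheta|\alpha|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\|\tilde u\|=1$ and $\|L\tilde u\|\to0$. Centre at a maximum point of $|\tilde u|$ and take a local limit $\psi$, which is bounded and nonzero. If the point stays near $(\ell,\xi_j)$, then $L_U\psi=0$ and $\int\psi U_y=0$. If it stays near $x=\ell$ but leaves the fronts, then $(L_\pm-\partial_y^2)\psi=0$. Otherwise $\Delta\psi=D\psi$ with a constant $D>0$, on the plane or on a half-plane with Dirichlet condition. Lemmas~\ref{lem:1d} and~\ref{lem:front} and the maximum principle exclude these cases. The gradient bound is the local elliptic estimate.

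For \eqref{coerc}, localise $\tilde u$ by a quadratic partition of unity with gradients $O(1/d)$. The pieces are the two fronts, the gaps between them, and the bath $x<-d$, and the $j$th front function equals $1$ on the support of $Z_j$. On these pieces the potential is, up to $o(1)$, $f''(U)$, $f''(c_\pm)$ and $f''(B)$. The spectral gaps give $\langle L\tilde u,\tilde u\rangle\gtrsim\|\tilde u\|_{H^1}^2$, and \eqref{LZ} controls the terms containing $\alpha$.
\end{proof}

Let $\G$ invert $-\Delta$, subject to \eqref{hbc}, on the modes $e^{i(2\pi n+\kappa)y/p}$ with $n\ne0$, and let it annihilate the lowest mode. Put $\omega_n=\operatorname{sign}(n)(2\pi n+\kappa)$ and $k_n=\omega_n/p$, so that $\Re\omega_n\ge\pi|n|$. The Green function of mode $n$ is
\begin{equation}\label{green}
G_n(x,x')=\frac{\sinh k_n(\min(x,x')+x_s)\,\cosh k_n(\ell-\max(x,x'))}{k_n\cosh k_nL_x},
\qquad |k_nG_n|+|\partial_{x'}G_n|\lesssim e^{-\pi|n||x-x'|/p}.
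\end{equation}
It follows that
\begin{equation}\label{Gbound}
\|\G g\|\lesssim d^2\|g\|,\qquad\|\G\partial_xg\|\lesssim d\|g\| .
\end{equation}
For the second bound, integrate by parts and apply the Cauchy-Schwarz and Bessel inequalities in $n$. One uses $\sum|k_n|^{-2}\lesssim d^2$ and $\int_{\mathbb R}(\sum_{n\ne0}e^{-2\pi|nx|/p})^{1/2}dx\lesssim d$.

We shall study the system
\begin{equation}\label{sys}
Lu=q+r,\qquad q^\perp=-\G(\lambda+v\partial_x)u,\qquad
\bar q''-k_0^2\bar q=(\lambda_0+v\partial_x)\bar u ,
\end{equation}
where $u$ and $q$ satisfy \eqref{hbc}, $k_0=\kappa_0/p$, $\kappa_0\in[-\pi,\pi]$ and $\Re\lambda_0\ge0$. For $r=0$ and $(\lambda_0,\kappa_0)=(\lambda,\kappa)$ this is the eigenvalue problem \eqref{evp}. Giving the lowest mode its own parameters will allow an analytic continuation in $(\lambda,\kappa)$ that avoids the slow modes of the bath. Eliminating $q$ leaves a relatively compact perturbation of $A$, so the Fredholm alternative applies.

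\begin{lemma}\label{lem:apriori}
Let $\eps=v+|\lambda|+|\lambda_0|\lesssim v^{1/2}$. For a solution of \eqref{sys} put $N=\|r\|+(\eps d^2+\vartheta)|\alpha|$ and $q_\ell=\bar q(\ell)$. Then
\begin{gather}
\|\tilde u\|+\|\nabla\tilde u\|+\|q\|\lesssim N,\label{apriori}\\
|\kappa_0|q_\ell+(M\lambda_0+v\delta_\ell)(\alpha_1+\alpha_2)=O\big(\eps|\alpha|/d+d\,(v^2+|\lambda_0|)^{1/2}N\big).\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
Write $\bar u=z+\tilde z$, where $\tilde z$ is the lowest mode of $\tilde u$. Then $z=0$ for $x\le-d$. Since $\int U_y\,dy=\delta$,
\begin{equation}\label{z}
z=p^{-1}(\alpha_1+\alpha_2)\delta+O\big(|\alpha|d^{-2}e^{-\gamma_1|x|/2}\big),
\end{equation}
and the same holds for the first derivative.

As $\eps d^2\to0$, Lemma~\ref{lem:coerc}, \eqref{LZ} and \eqref{Gbound} give $\|\tilde u\|+\|\nabla\tilde u\|\lesssim\|\bar q\|+N$ and $\|q^\perp\|\lesssim N+o(1)\|\bar q\|$. So \eqref{apriori} follows once we exclude a sequence with $\|\bar q\|=1$ and $N\to0$.

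Along such a sequence let $\Lambda=(v^2+|\lambda_0|+k_0^2)^{-1/2}$, which tends to infinity. Subtract from $\bar q$ the second primitive of $(\lambda_0+v\partial_x)z$ that vanishes for $x\le-d$. This primitive is $O(\eps|\alpha|)=o(1)$. The resulting function $Q$ satisfies $Q(-x_s)=0$ and
\[
(Q'-v\tilde z)'=k_0^2\bar q+\lambda_0\tilde z=O(\Lambda^{-2}).
\]
Since $Q$ and $\tilde z$ are bounded and $L_x\gtrsim\Lambda$, we obtain $|Q'|\lesssim1/\Lambda$. Testing $Lu=q+r$ with $Z_1$ and using \eqref{LZ} now gives $Q(\ell)\to0$. Moreover $L\tilde u=Qe^{iky}+o(1)$, with a slowly varying right-hand side. Local limits as in Lemma~\ref{lem:coerc} show that $\tilde z=Q/f''(B)+o(1)$ uniformly for $x\le-\Lambda^{1/2}$.

Rescale $x$ by $\Lambda$ about a maximum point of $|Q|$. The limit is a bounded nonzero solution of
\[
Q''-\check v\,(Q/D)'=(\check k^2+\check\lambda/D)Q,\qquad
\check v^2+\check k^2+|\check\lambda|=1,\qquad\Re\check\lambda\ge0,
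\]
where $D>0$ is the limit of $f''(B)$. It vanishes at the finite end points of its interval. If $\check v=0$, then $D$ is constant, the interval is unbounded and the characteristic exponents have nonzero real part, so no such solution exists. If $\check v>0$, the interval is bounded. Put $Q=\theta Y$ with $\theta>0$ and $\theta'=\check v\theta/D$. Then $(\theta Y')'=(\check k^2+\check\lambda/D)\theta Y$. Multiplying by the complex conjugate of $Y$, integrating and taking real parts gives $Y=0$. This proves \eqref{apriori}.

For \eqref{mass}, choose $R\le L_x$ comparable to $(v^2+|\lambda_0|)^{-1/2}$, so that $R\gg d$. Let $\psi$ be $e^{|k_0|(x-\ell)}$, cut off smoothly on $R/2\le\ell-x\le R$. Test the last equation of \eqref{sys} with $\psi$. The left-hand side gives $-|k_0|q_\ell+O(N/R)$. After an integration by parts, the part $\tilde z$ gives $O((|\lambda_0|R+v)N)=O(N/R)$. By \eqref{z}, the part $z$ gives $p^{-1}[(M\lambda_0+v\delta_\ell)(\alpha_1+\alpha_2)+O(\eps|\alpha|/d)]$. Multiplication by $p$ completes the proof.
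\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm}(a)]
Let $w^0$ solve $\Delta w^0=vc^0_x$ with the boundary conditions for $w$. By \eqref{Gbound}, $\|(w^0)^\perp\|\lesssim vd$. The mean satisfies $(\bar w^0)'=v(\bar c^0-\bar c^0(\ell))+\beta$, and $\bar c^0(\ell)=a+O(e^{-2\gamma d})$ by \eqref{gibbs}. The function $\bar c^0-B$ is bounded in $L^1$, and $\beta L_x=O(v)$. So \eqref{bath} gives $w^0=f'(B)+\mu+O(\vartheta/d)$.

Since $h=f'(c_b)+\mu$, the residual $\mathcal R=-\Delta c^0+f'(c^0)+m-w^0$ equals
\[
f'(U+B-c_b)-f'(U)-f'(B)+f'(c_b)+O(\vartheta/d)=O\big(|U-c_b|\,|B-c_b|+\vartheta/d\big)=O(\vartheta/d).
\]
The function $c^0+u$ is a steady state exactly when $u$ solves \eqref{sys} with $c=c^0$, $\lambda=\lambda_0=\kappa=\kappa_0=0$ and $r=-\mathcal R-3c^0u^2-u^3$.

For even $u$ we have $\alpha_1=\alpha_2$. As $d\vartheta\to0$, \eqref{mass} gives $|\alpha|\lesssim d\|r\|$, and then \eqref{apriori} gives $\|u\|\lesssim d\|r\|$. So the linear problem has an inverse of norm $O(d)$ on even functions. The fixed point map is therefore a contraction on a ball $\|u\|\le C\vartheta$. Its fixed point is smooth by elliptic regularity. Evenness and periodicity give the lateral boundary conditions.
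\end{proof}

\section{Stability of the stripe states}\label{sec:stab}

From now on $c$ is the steady state just constructed. In Sections~\ref{sec:red} and~\ref{sec:wide} we assume $d\ge\gamma^{-1}\log(1/v)$, so that $\vartheta\le2vd^2$.

\subsection{Interaction of the fronts}\label{sec:red}

Put $\mm=(M^2/\pi)\log d$, and define a $2\times2$ matrix $H(\kappa)$ by
\[
H_{11}=H_{22}=\sum_{n\ne0}\Big(\frac1{\omega_n}-\frac{1-\cos2\pi n\varphi}{2\pi|n|}\Big),\qquad
H_{12}=\sum_{n\ne0}\frac{e^{-2\pi in\varphi}}{\omega_n},\qquad
H_{21}=\sum_{n\ne0}\frac{e^{2\pi in\varphi}}{\omega_n}.
\]

\begin{lemma}\label{lem:red}
In the setting of Lemma~\ref{lem:apriori}, let $\rho_i=e_i^{-1}\int Z_ir$. Then
\begin{equation}\label{red}
\mm\lambda\alpha+vM\delta_\ell H(\kappa)\alpha-Mq_\ell\one=\rho+o(1)\big((\eps+\mm|\lambda|)|\alpha|+|q_\ell|+\|r\|\big).
\end{equation}
\end{lemma}

\begin{proof}
The pair $(c_y,w_y)$ solves \eqref{sys} with $r=0$ and all spectral parameters zero. It is odd in $y$, so its displacement vector is a multiple of $s$. The factor is $1+o(1)$, by part (a) and an integration by parts. Normalise the pair to $(u^\circ,q^\circ)$ with displacement vector $s$. By \eqref{apriori}, the functions $\tilde u^\circ$, $\nabla\tilde u^\circ$ and $q^\circ$ are $O(vd^2)$.

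Let $\chi_i$ equal $1$ on the support of $Z_i$ and be supported in $x\ge-2d$, $|y-\xi_i|\le\eta d$. Green's identity reads
\[
\int\chi_i\big(u^\circ(q+r)-uq^\circ\big)=\int\nabla\chi_i\cdot(\tilde u^\circ\nabla\tilde u-\tilde u\nabla\tilde u^\circ).
\]
The support has area $O(d^2)$, so
\begin{equation}\label{solv}
e_i^{-1}\int Z_iq+\rho_i-s_i\alpha_i\int Z_iq^\circ=O(vd^4N).
\end{equation}

Define $\mathsf M_{ij}=e_i^{-1}e_j\int Z_i\,\G Z_j$ and $\mathsf K_{ij}(\kappa)=e_i^{-1}e_j\int Z_i\,\G\partial_xZ_j$. By \eqref{Gbound} and \eqref{apriori},
\[
e_i^{-1}\int Z_iq^\perp=-\big((\lambda\mathsf M+v\mathsf K(\kappa))\alpha\big)_i+O(\eps d^2N),\qquad
\int Z_iq^\circ=-v(\mathsf K(0)s)_i+O(v^2d^3).
\]
For $x\ge-d$, the last equation of \eqref{sys} gives $\bar q=q_\ell\cosh k_0(\ell-x)+O((\ell-x)^2\eps(|\alpha|/d+N))$. So the lowest mode contributes $Mq_\ell+O(|q_\ell|/d+\eps|\alpha|/d+\eps N)$ to \eqref{solv}. All these errors have the form allowed in \eqref{red}, because $vd^6\to0$ and $\eps d^4\to0$.

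It remains to evaluate the matrices. By \eqref{green}, for $x,x'\ge-d$ the kernel of $\G$ is, up to an error smaller than any power of $v$,
\[
\tfrac12\Phi_\kappa\Big(\frac{|x-x'|}p,\frac{y-y'}p\Big)+\tfrac12\Phi_\kappa\Big(\frac{2\ell-x-x'}p,\frac{y-y'}p\Big),\qquad
\Phi_\kappa(X,Y)=\sum_{n\ne0}\frac{e^{-\omega_nX+i(2\pi n+\kappa)Y}}{\omega_n}.
\]
We have $\Phi_0=-\pi^{-1}\log|1-e^{-2\pi(X-iY)}|$ and $1/\omega_n-1/(2\pi|n|)=O(n^{-2})$. Hence $\Phi_\kappa$ is continuous away from $\{0\}\times\mathbb Z$. Also, $\Phi_\kappa-\Phi_0$ is continuous at the origin, with value $\sum_{n\neq0}(1/\omega_n-1/(2\pi|n|))$.

The functions $Z$ and $\partial_xZ$ are exponentially localised, and their integrals tend to $M$ and $\delta_\ell$. Therefore $\mathsf M=\mm I+O(1)$ and, for $i\ne j$,
\[
\mathsf K_{ij}(\kappa)=M\delta_\ell H_{ij}(\kappa)+o(1),\qquad
\mathsf K_{ii}(\kappa)-\mathsf K_{ii}(0)+\mathsf K_{ij}(0)=M\delta_\ell H_{ii}(\kappa)+o(1).
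\]
Since $s_i(\mathsf K(0)s)_i=\mathsf K_{ii}(0)-\mathsf K_{ij}(0)$, substitution in \eqref{solv} gives \eqref{red}.
\end{proof}

\begin{lemma}\label{lem:pos}
For real $\kappa$ with $0<|\kappa|\le\pi$, the Hermitian matrix $H(\kappa)+|\kappa|^{-1}\one\one^T$ is positive definite. Moreover,
\begin{equation}\label{JH}
\hh(\kappa):=\tfrac12s^TH(\kappa)s=\kappa^2\sum_{n\ge1}\frac{2\sin^2\pi n\varphi}{\pi n\,(4\pi^2n^2-\kappa^2)} .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{JH} follows by pairing $n$ with $-n$. Next, $1/\omega=\frac2\pi\int_0^\infty(\omega^2+\tau^2)^{-1}d\tau$ for $\omega>0$. So the matrix equals $\frac2\pi\int_0^\infty(g_\tau-\nu_\tau I)\,d\tau$, where
\[
(g_\tau)_{jl}=\sum_{n\in\mathbb Z}\frac{e^{2\pi in(\xi_j-\xi_l)/p}}{(2\pi n+\kappa)^2+\tau^2},\qquad
\nu_\tau=\sum_{n\in\mathbb Z}\frac{1-\cos2\pi n\varphi}{(2\pi n)^2+\tau^2}.
\]
Summation by parts justifies the exchange of sum and integral.

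Up to a unitary diagonal conjugation, $g_\tau$ is the Green matrix of $-\partial^2+\tau^2$ on Bloch functions of period $1$, at two points a distance $\varphi$ apart. Solving the homogeneous equation on the two intervals between these points shows that $g_\tau^{-1}$ has diagonal entries $a_\tau$ and off-diagonal entries of modulus $b_\tau(\kappa)$, where
\[
a_\tau=\tau\coth\tau\varphi+\tau\coth\tau(1-\varphi),\qquad
b_\tau(\kappa)=\Big|\frac{\tau}{\sinh\tau\varphi}+\frac{\tau e^{i\kappa}}{\sinh\tau(1-\varphi)}\Big| .
\]
The smallest eigenvalue of $g_\tau$ is thus $1/(a_\tau+b_\tau(\kappa))$. For $\kappa=0$ the off-diagonal entries of $g_\tau^{-1}$ are negative, so this eigenvalue belongs to $s$ and equals $\nu_\tau$. For $0<|\kappa|\le\pi$ we have $b_\tau(\kappa)<b_\tau(0)$. Hence $g_\tau>\nu_\tau I$ for every $\tau>0$.
\end{proof}

At $\kappa=0$ the series in \eqref{JH} is a multiple of the Jackson-Hunt sum $\sum n^{-3}\sin^2\pi n\varphi$ \cite{JH}.

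\subsection{Wide stripes}\label{sec:wide}

\begin{proof}[Proof of Theorem~\ref{thm}(b)]
We claim that, for large $d$, a Bloch eigenfunction with $\kappa\in[-\pi,\pi]$ and $\Re\lambda\ge0$ is a multiple of $c_y$. This suffices. Indeed, a Neumann eigenfunction on $0<y<nd$ extends to an even $np$-periodic function, which is a finite sum of Bloch eigenfunctions. If $\Re\lambda\ge0$, it is a multiple of the odd function $c_y$, and hence zero.

Consider a sequence of such eigenfunctions with $d\to\infty$.

\emph{Step 1: $|\lambda|\lesssim v^{1/2}$.} Let $\psi=A^{-1}u$ and normalise $\|u\|_{-1}:=\|\nabla\psi\|_{L^2}=1$. Then $|\alpha|\lesssim1$, since $\int uZ_j=\int\nabla\psi\cdot\nabla Z_j$. Pairing \eqref{evp} with $\psi$ gives
\[
\lambda+\langle Lu,u\rangle=-v\langle u_x,\psi\rangle .
\]
Integrate by parts on the right and use $\|\psi(\ell,\cdot)\|_{L^2}\le L_x^{1/2}\lesssim v^{-1/2}$. This bounds the right-hand side by $Cv^{1/2}\|u\|_{H^1}$. Since $\Re\lambda\ge0$, \eqref{coerc} yields
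\[
|\lambda|+\|\tilde u\|_{H^1}^2\lesssim v^{1/2}(1+\|\tilde u\|_{H^1})+\vartheta ,
\]
and the bound follows. Lemmas~\ref{lem:apriori} and~\ref{lem:red} now apply. By \eqref{apriori} we have $\alpha\ne0$, and we renormalise to $|\alpha|=1$.

\emph{Step 2: $\mm|\lambda|\lesssim v$.} Put $\eps'=v+\mm|\lambda|$ and $\zeta=M\lambda+v\delta_\ell$, so that $|\zeta|\gtrsim\eps$. Equation \eqref{red} gives $|q_\ell|\lesssim\eps'$. Since $v^{1/4}d^4\le1$, the error in \eqref{mass} is $O(\eps/d)$. Thus $\alpha_1+\alpha_2=-|\kappa|q_\ell/\zeta+O(1/d)$. The Hermitian product of \eqref{red} with $\alpha$ therefore reads
\[
\mm\lambda+\frac{M|\kappa||q_\ell|^2}{|\zeta|^2}\,\zeta=O(v)+o(\eps').
\]
The angle between $\lambda$ and $\zeta$ is at most $\pi/2$. So the left-hand side has modulus at least $\mm|\lambda|$, which proves the bound. In particular $\lambda=o(v)$.

\emph{Step 3: only long waves remain.} Put $\hat\lambda=\mm\lambda/(vM\delta_\ell)$ and $\hat q=q_\ell/(v\delta_\ell)$. By \eqref{red} and \eqref{mass}, the limits of $(\hat\lambda,\kappa,\alpha,\hat q)$ satisfy
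\[
(\hat\lambda+H(\kappa))\alpha=\hat q\one,\qquad|\kappa|\hat q+\alpha_1+\alpha_2=0 .
\]
If the limit of $\kappa$ is nonzero, then $-\hat\lambda$ is an eigenvalue of the positive definite matrix of Lemma~\ref{lem:pos}. This contradicts $\Re\hat\lambda\ge0$. So $\kappa\to0$ and $\alpha$ tends to a multiple of $s$. Since $\hh(0)=0$, also $\hat\lambda\to0$.

\emph{Step 4: long waves.} For each member of the sequence, freeze $(\lambda_0,\kappa_0)$ at its eigenvalue and Bloch number. Let $(\hat\lambda,\kappa)$ now vary over the complex bidisc $|\hat\lambda|,|\kappa|<1$. We seek $u$, $q$ and a number $F$ that solve \eqref{sys} with
\[
r=\frac{vM\delta_\ell F}{\int Z^2}\sum_js_je_jZ_j,\qquad\alpha_1-\alpha_2=2 .
\]
Since $\kappa_0\to0$ and $\lambda_0=o(v)$, equations \eqref{red} and \eqref{mass} become
\[
(\hat\lambda+H(\kappa))\alpha-\hat q\one-Fs=o(1)(|\alpha|+|\hat q|+|F|),\qquad
\alpha_1+\alpha_2=o(1)(|\alpha|+|\hat q|+|F|),
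\]
uniformly on the bidisc. The vectors $\one$ and $s$ are independent, so these relations bound $|\alpha|+|\hat q|+|F|$ by $C|\alpha_1-\alpha_2|$. With \eqref{apriori}, the homogeneous problem has only the zero solution. By the Fredholm alternative our problem has exactly one solution. It is holomorphic in $(\hat\lambda,\kappa)$, as one sees by conjugating with $e^{iky}$. Moreover $\alpha=s+o(1)$, and so
\begin{equation}\label{F}
F(\hat\lambda,\kappa)=\hat\lambda+\hh(\kappa)+o(1)\quad\text{uniformly on the bidisc}.
\end{equation}

Two identities are exact. The map $(u,q)(x,y)\mapsto-(u,q)(x,-y)$ shows that $F$ is even in $\kappa$. The pair $(u^\circ,q^\circ)$ has no lowest mode, so it solves the problem at $\hat\lambda=\kappa=0$ for any $(\lambda_0,\kappa_0)$. Hence $F(0,0)=0$. We can therefore write
\[
F=\hat\lambda F_1(\hat\lambda,\kappa)+\kappa^2F_2(\kappa)
\]
with holomorphic $F_1$ and $F_2$. By \eqref{F} and Cauchy's estimates, $F_1=1+o(1)$ and $F_2=\hh(\kappa)/\kappa^2+o(1)$ locally uniformly.

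A multiple of the original eigenfunction solves this problem with $F=0$ at $(\lambda,\kappa)=(\lambda_0,\kappa_0)$. There $\hat\lambda=-\kappa^2F_2/F_1$, and $F_2/F_1$ tends to a positive number by \eqref{JH}. Since $\kappa$ is real and $\Re\hat\lambda\ge0$, we must have $\kappa=\lambda=0$ for large $d$. By uniqueness the eigenfunction is a multiple of $u^\circ$. This proves the claim.
\end{proof}

\subsection{Narrow stripes}

\begin{proof}[Proof of Theorem~\ref{thm}(c)]
Consider $L$ on the half cell $0<y<d$, with \eqref{hbc} and a Dirichlet condition at $y=d$. Let $\nu_D$ and $\nu_N$ be its lowest eigenvalues for a Dirichlet and a Neumann condition at $y=0$. Let $\psi_D$ and $\psi_N$ be the positive eigenfunctions with maximum $1$.

The function $c_y$ is admissible for $\nu_D$. It satisfies $Lc_y=w_y$ with $\|w_y\|_{L^2}\lesssim vd^2\|\nabla c_y\|_{L^2}$. Testing with $c_y$ gives first $\|\nabla c_y\|_{L^2}\lesssim\|c_y\|_{L^2}$ and then $\nu_D\le Cvd^2$.

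Since $\nu_N\le\nu_D$, the maximum principle shows that both eigenfunctions decay exponentially into the bath and attain their maxima at bounded $x$. A Harnack chain of length $O(d)$ and Hopf's lemma then give $\psi_N\ge e^{-Cd}$ and $\partial_y\psi_D\ge e^{-Cd}$ on the segment $0\le x\le1$, $y=0$. Green's identity reads
\[
(\nu_D-\nu_N)\int\psi_D\psi_N=\int_{y=0}\psi_N\,\partial_y\psi_D\,dx .
\]
So $\nu_D-\nu_N\ge e^{-Cd}$, with a larger $C$. As $v\le e^{-Kd}$, a large $K$ gives $\nu_N\le-\frac12e^{-Cd}$.

For $n\ge2$ take $\kappa=2\pi\lfloor n/2\rfloor/n\in[2\pi/3,\pi]$. If $\kappa=\pi$, restrict to even functions. The operator $S=-AL$ is self-adjoint for the norm $\|\cdot\|_{-1}$, and $\|u\|_{-1}\lesssim d\|u\|_{L^2}$ for these $\kappa$. The even extension of $\psi_N$ vanishes at $y=\pm d$, so it is an admissible test function. Hence the largest eigenvalue $\nu$ of $S$ satisfies $\nu\gtrsim d^{-2}e^{-Cd}$.

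By \eqref{coerc}, $\nu\lesssim1$ and $S$ has at most two positive eigenvalues. So one of the circles of radius $\nu/4$ and $\nu/2$ about $\nu$ has distance at least $\nu/8$ from the spectrum of $S$. From $\|\nabla u\|_{L^2}^2\le\langle Lu,u\rangle+C\|\nabla u\|_{L^2}\|u\|_{-1}$ we obtain
\[
\|vu_x\|_{-1}\lesssim vd\,(\|Su\|_{-1}+\|u\|_{-1}).
\]
On that circle, therefore, $v\partial_x(S-\lambda)^{-1}$ has norm $O(vd/\nu)$, which is less than $1$ for large $K$. The rank of the Riesz projection of $S-\theta v\partial_x$ is then constant for $0\le\theta\le1$. So \eqref{evp} has a Bloch eigenfunction $u$ with $\Re\lambda>0$.

The function $u(x,y)+u(x,-y)$ is even and $np$-periodic. It is nonzero, because its two terms either coincide or have different Bloch numbers. It is thus an unstable eigenfunction for $L_y=nd$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the driven Cahn-Hilliard model for LB transfer supports stable 2d deposition patterns without a prestructured substrate or time-dependent forcing. The coverage is selected by the mass balance in \eqref{range}, whereas the spacing is free within a wide band. The proofs exhibit two competing effects. Neighbouring fronts attract each other with a strength that is exponentially small in $d$, and depletion of the bath provides a restoring force of order $v$. Their balance sets the smallest stable spacing, which is of order $\log(1/v)$.

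The result is asymptotic. We have not computed $K$ or $d_0$, and the exponent $1/16$ is not optimised. The short bath $x_s=10$ of \cite{LMTG} is not covered, so there is no conflict with the instability found there. With the outflow condition $c_{xxx}=0$ the theorem needs $|m'(\ell)|\le v^2$, that is, a sufficiently sharp meniscus. With $w_x=0$ there is no such restriction.

In our regime the stripes are wide compared with the plate section $\ell$. Their stability on a semi-infinite plate remains open. So does the analogous question for the acoustically driven meniscus, where both the mobility and the driving flux are nonlinear.

\begin{thebibliography}{99}
\bibitem{Thiele} U. Thiele, Patterned deposition at moving contact lines, Adv. Colloid Interface Sci. 206 (2014) 399.
\bibitem{KGFT} M. H. K\"opf, S. V. Gurevich, R. Friedrich, U. Thiele, Substrate-mediated pattern formation in monolayer transfer: a reduced model, New J. Phys. 14 (2012) 023016.
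\bibitem{KT} M. H. K\"opf, U. Thiele, Emergence of the bifurcation structure of a Langmuir-Blodgett transfer model, Nonlinearity 27 (2014) 2711.
\bibitem{WG} M. Wilczek, S. V. Gurevich, Locking of periodic patterns in Cahn-Hilliard models for Langmuir-Blodgett transfer, Phys. Rev. E 90 (2014) 042926.
\bibitem{LMTG} P.-M. T. Ly, K. D. J. Mitas, U. Thiele, S. V. Gurevich, Two-dimensional patterns in dip coating - first steps on the continuation path, arXiv:2001.10438 (2020).
\bibitem{BDM} M. Bonacini, E. Davoli, M. Morandotti, Analysis of a perturbed Cahn-Hilliard model for Langmuir-Blodgett films, arXiv:1809.07566 (2018).
\bibitem{MRW} M. Morandotti, P. Rybka, G. Wheeler, Stabilization of solutions to a model of Langmuir-Blodgett films, arXiv:2603.16787 (2026).
\bibitem{MS} R. Monteiro, A. Scheel, Phase separation patterns from directional quenching, J. Nonlinear Sci. 27 (2017) 1339.
\bibitem{GH} R. Goh, B. Hosek, Oblique and checkerboard patterns in the quenched Cahn-Hilliard model, arXiv:2302.04642 (2023).
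\bibitem{JH} K. A. Jackson, J. D. Hunt, Lamellar and rod eutectic growth, Trans. Metall. Soc. AIME 236 (1966) 1129.
\bibitem{Langer} J. S. Langer, Eutectic solidification and marginal stability, Phys. Rev. Lett. 44 (1980) 1023.
\bibitem{DL} V. Datye, J. S. Langer, Stability of thin lamellar eutectic growth, Phys. Rev. B 24 (1981) 4155.
\bibitem{ABG} S. Alama, L. Bronsard, C. Gui, Stationary layered solutions in $\mathbb R^2$ for an Allen-Cahn system with multiple well potential, Calc. Var. Partial Differential Equations 5 (1997) 359.
\bibitem{CP} J. Carr, R. L. Pego, Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$, Comm. Pure Appl. Math. 42 (1989) 523.
\bibitem{GLL} A. Giuliani, J. L. Lebowitz, E. H. Lieb, Ising models with long-range antiferromagnetic and short-range ferromagnetic interactions, Phys. Rev. B 74 (2006) 064420.
\bibitem{Matano} H. Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, Publ. Res. Inst. Math. Sci. 15 (1979) 401.
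\bibitem{Henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Mathematics 840, Springer, 1981.
\bibitem{Agmon} S. Agmon, Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Princeton University Press, 1982.
\end{thebibliography}
\end{document}
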